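\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of stability for the Onsager functional]{A short proof of the stability theorem for the Onsager functional with Maier-Saupe potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guan, Wang and Zhao which determines the stable critical points of the Onsager functional with Maier-Saupe potential in every dimension. Around an axisymmetric state, we rotate the perturbation so that the transverse diagonal entries of its second moment are equal. One orthogonal projection then diagonalizes the second variation. The signs of the resulting coefficients come from an exchange of two coordinates and from differentiation in the order parameter. The same formula gives the kernel of the second variation and an explicit coercivity constant.
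\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge3$ and $\alpha>0$. This paper concerns the Onsager functional with Maier-Saupe potential,
\begin{align*}
\mathcal{A}[f]=\int_{\Sph}f\log f\,\ud m+\frac{\alpha}{2}\int_{\Sph\times\Sph}\big(1-(m\cdot m')^2\big)f(m)f(m')\,\ud m\,\ud m',
\end{align*}
defined on positive probability densities $f$ on $\Sph$. Its {\it critical points} are the solutions of
\begin{align}\label{eq:EL}
\log f(m)-\alpha\int_{\Sph}(m\cdot m')^2f(m')\,\ud m'=\mathrm{const}.
\end{align}

For $n=3$, the functional describes the isotropic-nematic transition of rod-like molecules. Its critical points were classified by Fatkullin-Slastikov \cite{FS} and Liu-Zhang-Zhang \cite{LZZ}, and Ball \cite{Bal} found a short proof of their axisymmetry. Wang-Hoffman \cite{WH} obtained the classification in higher dimensions. To state it, put $t=m_1^2+\cdots+m_k^2$ for $1\le k\le n-1$, and define for $\eta\in\mathbb{R}$
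\begin{align}\label{def:h}
h^{(k)}_\eta(m)=\frac{e^{\eta t}}{\int_{\Sph}e^{\eta t}\,\ud m},\qquad
\sigma_k(\eta)=\frac{k(n-k)}{2\int_{\Sph}t(1-t)\,h^{(k)}_\eta\,\ud m}.
\end{align}
For $R\in O(n)$, write $h^{(k)}_{\eta,R}(m)=h^{(k)}_\eta(Rm)$. The Appendix contains a proof of the following result.

\begin{proposition}[\cite{WH}]\label{prop:class}
A density solves \eqref{eq:EL} if and only if it is the isotropic state $h_0=1/|\Sph|$, or an anisotropic state $h^{(k)}_{\eta,R}$ with $1\le k\le[\frac n2]$, $R\in O(n)$, $\eta\ne0$ and $\alpha=\sigma_k(\eta)$.
\end{proposition}

Perturbations are taken from $V=\{\phi\in L^2(\Sph):\int_{\Sph}\phi\,\ud m=0\}$. The second variation of $\mathcal{A}$ at $f$ is the quadratic form
\begin{align}\label{def:Q}
Q_f(\phi)=\int_{\Sph}\frac{\phi^2}{f}\,\ud m-\alpha|N(\phi)|^2,\qquad N(\phi)=\int_{\Sph}m\otimes m\,\phi\,\ud m,
\end{align}
where $|N|^2=\sum_{i,j}N_{ij}^2$. For $\phi\in V$ the symmetric matrix $N(\phi)$ has trace zero.

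\begin{definition}
We call a critical point $f$ {\it stable} if $Q_f\ge0$ on $V$, and {\it unstable} otherwise.
\end{definition}

Frouvelle \cite{Fro} settled the stability question for $n=4$. The answer for general $n$ was conjectured by Degond-Frouvelle-Liu \cite{DFL} and proved by Guan-Wang-Zhao \cite{GWZ}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{GWZ}]\label{thm:1}
The function $\sigma_1$ has a unique minimum point $\eta_1^*$, and $\eta_1^*>0$. Moreover:

(i) $h_0$ is stable exactly when $\alpha\le\frac{n(n+2)}2$;

(ii) every anisotropic critical point $h^{(k)}_{\eta,R}$ with $2\le k\le[\frac n2]$ is unstable;

(iii) an anisotropic critical point $h^{(1)}_{\eta,R}$ is stable exactly when $\eta\ge\eta_1^*$.
\end{theorem}

\begin{remark}
The value $\eta=0$ gives $h_0$ and is covered by (i). The endpoint $\eta=\eta_1^*$ in (iii) is not included in the statement of \cite{GWZ}.
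\end{remark}

The proof also yields the second theorem of \cite{GWZ}. Let $\mathcal{H}_f$ be the bounded self-adjoint operator on $V$ with $\langle\mathcal{H}_f\phi,\phi\rangle=Q_f(\phi)$. For $\nu\in\Sph$, let $h_\nu$ be the density proportional to $e^{\eta(m\cdot\nu)^2}$, and set
\begin{align*}
V_\nu^\top=\big\{(m\cdot\xi)(m\cdot\nu)h_\nu(m):\ \xi\in\mathbb{R}^n,\ \xi\cdot\nu=0\big\}.
\end{align*}

\begin{theorem}[\cite{GWZ}]\label{thm:2}
Let $\eta>\eta_1^*$ and $\alpha=\sigma_1(\eta)$. The kernel of $\mathcal{H}_{h_\nu}$ is $V_\nu^\top$, and there is $c_0=c_0(\eta,n)>0$ such that $Q_{h_\nu}(\phi)\ge c_0\|\phi\|^2$ for every $\phi\in V$ orthogonal to $V_\nu^\top$.
\end{theorem}

The proof in \cite{GWZ} uses polar coordinates and an explicit orthogonal system of five families of functions on $\mathbb{S}^{k-1}\times\mathbb{S}^{n-k-1}$. It reduces $Q_f$ to four functionals of a function of the polar angle and estimates each of them. We avoid this reduction altogether. A single test function $m_im_jf$ proves (ii), so a decomposition is needed only for $k=1$. In that case we choose the coordinates {\it after} the perturbation is given. This removes the transverse diagonal modes, and the remaining modes are orthogonal by parity. The choice of coordinates, and the resulting formula \eqref{eq:diag}, are the main new points.

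Several ingredients are due to others. Lemma \ref{lem:swap} isolates the two steps of Ball's proof of axisymmetry \cite{Bal}. They are carried over to all $n$ in the appendix of \cite{GWZ}, where they serve only to classify the critical points; here they also decide the sign of every non-axisymmetric mode. Lemma \ref{lem:sigma} is a condensed form, for $k=1$, of the computations in \cite[Lemmas 3.1--3.4]{GWZ}, and we prove it in full. There is also an earlier result of Biskup-Chayes \cite[Proposition 2.4]{BC} on the same model, written as a function of the order tensor: for all $n\ge3$, every local minimum is uniaxial with nonnegative order parameter. This anticipates (ii) and the case $\eta<0$ of (iii). As we recall it, their argument also compares fourth moments, and we claim no novelty for that mechanism of instability.

Section \ref{sec:diag} diagonalizes the second variation, Section \ref{sec:sign} determines the signs of its coefficients, and Section \ref{sec:proof} deduces the two theorems. None of the results cited above is used in the proofs.

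{\bf Notations}: $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sph,\ud m)$. For the density $f$ under consideration we write $\E F=\int_{\Sph}Ff\,\ud m$, with variance $\Var$ and covariance $\Cov$. For $i\ne j$ we set
\begin{align*}
c_{ij}=\E[m_i^2m_j^2]>0,\qquad \mu_{ij}=1-2\alpha c_{ij}.
\end{align*}

\section{Diagonalization of the second variation}\label{sec:diag}
For $R\in O(n)$ we have
\begin{align}\label{eq:rot}
N(\phi\circ R)=R^TN(\phi)R,\qquad Q_{f\circ R}(\phi\circ R)=Q_f(\phi).
\end{align}
It is therefore enough to consider $f=h^{(k)}_\eta$. This density is even in each coordinate, so a monomial with an odd exponent has mean zero. In particular, for $i\neq j$ the function $m_im_jf$ lies in $V$, and the only nonzero entries of $N(m_im_jf)$ are $N_{ij}=N_{ji}=c_{ij}$. Hence
\begin{align}\label{eq:test}
Q_f(m_im_jf)=c_{ij}-2\alpha c_{ij}^2=\mu_{ij}c_{ij}.
\end{align}

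In the rest of this section $f=h^{(1)}_\eta$, with arbitrary $\eta\in\mathbb{R}$ and $\alpha>0$. Put
\begin{align*}
t=m_1^2,\qquad v=\Var t>0,\qquad \mu_0=1-\frac{n\alpha v}{n-1}.
\end{align*}
We call $\phi\in V$ {\it balanced} if $N_{22}(\phi)=\cdots=N_{nn}(\phi)$.

\begin{lemma}\label{lem:balance}
For each $\phi\in V$ there is $R\in O(n)$ with $Re_1=e_1$ such that $\phi\circ R$ is balanced.
\end{lemma}
\begin{proof}
We use the classical fact that a symmetric $d\times d$ matrix $B$ has constant diagonal in some orthonormal basis (see \cite[Section 2.2]{HJ}). Indeed, $\tr B/d$ lies between the extreme eigenvalues of $B$, so $x\cdot Bx=\tr B/d$ for some unit vector $x$. The compression of $B$ to $x^\perp$ has the same average eigenvalue, and induction on $d$ gives the fact. Apply it to the block $(N_{ij}(\phi))_{i,j\ge2}$ and use \eqref{eq:rot}.
\end{proof}

By parity, the functions $t-\E t$ and $m_im_j$ $(i<j)$ are pairwise orthogonal in $L^2(f\,\ud m)$. Their squared norms are $v$ and $c_{ij}$. For $\phi\in V$, orthogonal projection in $L^2(f\,\ud m)$ gives
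\begin{align}\label{eq:proj}
\frac{\phi}{f}=a_0(t-\E t)+\sum_{i<j}a_{ij}m_im_j+r,
\end{align}
with constants $a_0,a_{ij}$ and a remainder $r$ orthogonal to all these functions.

\begin{proposition}\label{prop:diag}
If $\phi\in V$ is balanced, then
\begin{align}\label{eq:diag}
Q_f(\phi)=\mu_0\,v\,a_0^2+\sum_{i<j}\mu_{ij}\,c_{ij}\,a_{ij}^2+\E r^2.
\end{align}
Consequently, $Q_f\ge0$ on $V$ if and only if $\mu_0\ge0$ and $\mu_{ij}\geq 0$ for all $i<j$.
\end{proposition}
\begin{proof}
Write $g=\phi/f$ and $N=N(\phi)$. Since $\E g=0$, we have $N_{11}=\E[g(t-\E t)]=va_0$. Also $N_{ij}=\E[gm_im_j]=c_{ij}a_{ij}$ for $i<j$. As $\tr N=0$ and $\phi$ is balanced, $N_{jj}=-N_{11}/(n-1)$ for $j\ge2$. Thus
\begin{align*}
|N|^2=\frac{n}{n-1}v^2a_0^2+2\sum_{i<j}c_{ij}^2a_{ij}^2,\qquad
\E g^2=va_0^2+\sum_{i<j}c_{ij}a_{ij}^2+\E r^2,
\end{align*}
and $Q_f(\phi)=\E g^2-\alpha|N|^2$ becomes \eqref{eq:diag}.

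If $Re_1=e_1$, then $f\circ R=f$ and so $Q_f(\phi\circ R)=Q_f(\phi)$. By Lemma \ref{lem:balance}, the sign conditions therefore imply $Q_f\ge0$ on all of $V$. They are necessary by \eqref{eq:test}, and because the balanced perturbation $(t-\E t)f$ gives $Q_f=\mu_0v$.
\end{proof}

\section{Signs of the coefficients}\label{sec:sign}
We begin with Ball's two observations.

\begin{lemma}\label{lem:swap}
Let $f$ be proportional to $\exp(\lambda_1m_1^2+\cdots+\lambda_nm_n^2)$. For distinct $i,j,l$,
\begin{align}
\E m_i^2-\E m_j^2&=2(\lambda_i-\lambda_j)c_{ij},\label{eq:ibp}\\
\sgn(c_{il}-c_{jl})&=\sgn(\lambda_i-\lambda_j).\label{eq:swap}
\end{align}
\end{lemma}
\begin{proof}
The vector field $L=m_i\partial_j-m_j\partial_i$ generates rotations, so
\begin{align*}
0=\int_{\Sph}L(m_im_jf)\,\ud m=\E\big[m_i^2-m_j^2-2(\lambda_i-\lambda_j)m_i^2m_j^2\big],
\end{align*}
which is \eqref{eq:ibp}. Next, let $\tilde f$ be $f$ with $m_i$ and $m_j$ exchanged. Then
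\begin{align*}
2(c_{il}-c_{jl})=\int_{\Sph}m_l^2(m_i^2-m_j^2)(f-\tilde f)\,\ud m.
\end{align*}
Since $f/\tilde f=e^{(\lambda_i-\lambda_j)(m_i^2-m_j^2)}$, the integrand has the sign of $\lambda_i-\lambda_j$ almost everywhere.
\end{proof}

Now take $f=h^{(k)}_\eta$, so that $\lambda_i=\eta$ for $i\le k$ and $\lambda_j=0$ for $j>k$. Here $t(1-t)=\sum_{i\le k<j}m_i^2m_j^2$, and the $k(n-k)$ terms have equal means. Definition \eqref{def:h} thus reads
\begin{align}\label{eq:sigma}
\sigma_k(\eta)=\frac1{2c_{1n}}.
\end{align}
If $\alpha=\sigma_k(\eta)$, then $\mu_{ij}=1-c_{ij}/c_{1n}$. By symmetry, $c_{ij}$ equals $c_{12}$, $c_{1n}$ or $c_{n-1,n}$ in the three cases below, and \eqref{eq:swap} gives
\begin{align}\label{eq:signs}
\sgn\mu_{ij}=\begin{cases}-\sgn\eta,& i<j\le k,\\ 0,& i\le k<j,\\ \sgn\eta,& k<i<j.\end{cases}
\end{align}

Only the coefficient $\mu_0$ is left.

\begin{lemma}\label{lem:sigma}
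Let $f=h^{(1)}_\eta$.

(i) If $\alpha=\sigma_1(\eta)$, then $\mu_0=\eta\sigma_1'(\eta)/\sigma_1(\eta)$.

(ii) There is $\eta_1^*>0$ such that $\sgn\sigma_1'(\eta)=\sgn(\eta-\eta_1^*)$ for all $\eta\in\mathbb{R}$.
\end{lemma}
\begin{proof}
Put $w=t(1-t)$ and $u(\eta)=\E w>0$, so that $\sigma_1=(n-1)/(2u)$. For a bounded function $F$ independent of $\eta$, we have $\frac{\ud}{\ud\eta}\E F=\Cov(F,t)$. Sum \eqref{eq:ibp} with $i=1$ over $j\ge2$, and then differentiate in $\eta$. This gives
\begin{align}\label{eq:u}
n\,\E t-1=2\eta u,\qquad nv=2u+2\eta u'.
\end{align}
For $\alpha=\sigma_1(\eta)$ we obtain $\mu_0=1-nv/(2u)=-\eta u'/u$, which is (i).

For (ii), differentiate $u'=\E[wt]-u\,\E t$ and use $t^2=t-w$:
\begin{align*}
u''=\Cov(w,t^2)-2u'\,\E t=(1-2\E t)\,u'-\Var w.
\end{align*}
Hence $u''<0$ at every zero of $u'$. There is then at most one such zero, since between two strict local maxima $u$ would have a local minimum.

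At $\eta=0$, the first three moments of $t$ are those of the uniform measure, namely $\frac1n$, $\frac3{n(n+2)}$ and $\frac{15}{n(n+2)(n+4)}$. Therefore
\begin{align}\label{eq:zero}
u(0)=\frac{n-1}{n(n+2)},\qquad u'(0)=u(0)\Big(\frac3{n+4}-\frac1n\Big)>0,
\end{align}
as $n\ge3$. By \eqref{eq:u}, $u(\eta)\le(n-1)/(2\eta)\to0$ as $\eta\to+\infty$. So $u'$ does vanish, at some $\eta_1^*>0$. It is positive to the left of $\eta_1^*$ and negative to the right, which proves (ii).
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:1}}
The assertions about $\eta_1^*$ follow from Lemma \ref{lem:sigma}(ii).

(i) Take $f=h^{(1)}_0=h_0$. By \eqref{eq:u} and \eqref{eq:zero}, all $c_{ij}$ equal $\frac{u(0)}{n-1}=\frac1{n(n+2)}$, and $nv=2u(0)$. Thus $\mu_0$ and all $\mu_{ij}$ equal $1-\frac{2\alpha}{n(n+2)}$, and Proposition \ref{prop:diag} gives the claim.

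(ii) Here $2\le k\le n-2$ and $\eta\ne0$. By \eqref{eq:test} and \eqref{eq:signs}, $Q_f(m_1m_2f)<0$ if $\eta>0$, and $Q_f(m_{n-1}m_nf)<0$ if $\eta<0$.

(iii) For $k=1$, \eqref{eq:signs} and Lemma \ref{lem:sigma} give
\begin{align}\label{eq:k1}
\mu_{1j}=0,\qquad \sgn\mu_{ij}=\sgn\eta\quad(2\le i<j),\qquad \sgn\mu_0=\sgn\big(\eta(\eta-\eta_1^*)\big).
\end{align}
Since $\eta\ne0$ and $\eta_1^*>0$, these coefficients are all nonnegative exactly when $\eta\ge\eta_1^*$. Proposition \ref{prop:diag} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:2}}
We may take $\nu=e_1$ and $f=h^{(1)}_\eta$. Then $V_\nu^\top$ is spanned by the functions $m_1m_jf$, $j\ge2$. Its elements are balanced, so $Q_f$ vanishes on it by \eqref{eq:diag} and \eqref{eq:k1}. Set
\begin{align*}
\delta=\min\{\mu_0,\mu_{23}\}\in(0,1),\qquad c_0=\frac{\delta}{\max f}.
\end{align*}
For balanced $\phi$, take $\psi=\sum_{j\ge2}a_{1j}m_1m_jf\in V_\nu^\top$, with $a_{1j}$ as in \eqref{eq:proj}. By \eqref{eq:diag},
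\begin{align*}
Q_f(\phi)\ge\delta\Big(va_0^2+\sum_{2\le i<j}c_{ij}a_{ij}^2+\E r^2\Big)=\delta\int_{\Sph}\frac{(\phi-\psi)^2}{f}\,\ud m\ge c_0\operatorname{dist}(\phi,V_\nu^\top)^2,
\end{align*}
where the distance is taken in $L^2(\Sph,\ud m)$. The first and last expressions are invariant under orthogonal maps fixing $e_1$. By Lemma \ref{lem:balance}, the inequality between them holds for every $\phi\in V$. This gives the coercivity estimate and shows that $Q_f$ vanishes exactly on $V_\nu^\top$. Since $\mathcal{H}_f$ is self-adjoint and nonnegative, its kernel is the zero set of $Q_f$. \qed

\section*{Appendix}
We recover the classification from Lemma \ref{lem:swap}, following the argument of \cite{Bal} and of the appendix of \cite{GWZ}.

\begin{proof}[Proof of Proposition \ref{prop:class}]
In an orthonormal basis that diagonalizes $\E[m\otimes m]$, a solution of \eqref{eq:EL} is proportional to $\exp(\sum_i\lambda_im_i^2)$. For any density of this form, $\E[m\otimes m]$ is diagonal, so \eqref{eq:EL} holds if and only if $\lambda_i-\alpha\E m_i^2$ does not depend on $i$. By \eqref{eq:ibp}, this means
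\begin{align*}
2\alpha c_{ij}=1\qquad\text{whenever }\lambda_i\ne\lambda_j.
\end{align*}
Three distinct values $\lambda_i,\lambda_j,\lambda_l$ would force $c_{il}=c_{jl}$, contrary to \eqref{eq:swap}. If all $\lambda_i$ are equal, then $f=h_0$ and the condition is empty. If they take two values, then after a permutation of the coordinates $f=h^{(k)}_\eta$ with $k\le[\frac n2]$ and $\eta\ne0$. By \eqref{eq:sigma}, the condition is then $\alpha=\sigma_k(\eta)$.
\end{proof}

\end{document}
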